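# Uniform recovery by rank-aware pursuit from k + (k/r) log(n/k) Gaussian measurements

Claude

*Autonomous unpublished manuscript*

## Abstract

Davies and Eldar proved that their algorithm RA-ORMP recovers a jointly $k$-sparse matrix whose nonzero rows are linearly independent. We treat the general case, in which only every $r$ nonzero rows are assumed independent. With high probability, a Gaussian matrix with $O(k+(k/r)\log(en/k))$ rows allows the unmodified algorithm to recover **all** such signals, in $O(k)$ steps. Previous uniform guarantees required order $k\log(n/k)$ Gaussian measurements unless $r$ was close to $k$. We also prove that the new bound is tight for this algorithm, up to a constant factor, for all $r\le k/2$.

## 1. Introduction

Let $\Phi\in\mathbb R^{m\times n}$ have columns $\phi_i$. Let $X\in\mathbb R^{n\times l}$, and let $\Omega$ index its nonzero rows. We observe $Y=\Phi X$. As in [1], the data are noiseless and arithmetic is exact. We call $\Phi$ *Gaussian* if its entries are independent $N(0,1/m)$. The letters $C,c$ denote positive absolute constants that may change between statements.

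For $1\le r\le k\le n$, define
$$\mathcal X(k,r)=\{X:\ |\Omega|\le k,\text{ and every set of at most $r$ nonzero rows is linearly independent}\}.$$
Every jointly $k$-sparse matrix belongs to $\mathcal X(k,1)$. A generic one belongs to $\mathcal X(k,\min(k,l))$. Members of $\mathcal X(k,r)$ of rank $r$ are usually called *row-nondegenerate*.

**RA-ORMP** [1, Algorithm 3]. Before step $t$, the indices $T_t=\{i_1,\dots,i_{t-1}\}$ have been selected. Let $P_t$ project onto the orthogonal complement of their columns, and put $V_t=\operatorname{range}(P_tY)$. If $V_t=\{0\}$, stop and return the least-squares solution supported on $T_t$. Otherwise select an index $i_t$ maximizing the *score*
$$\frac{\|P_{V_t}\phi_i\|^2}{\|P_t\phi_i\|^2}$$
among those with $P_t\phi_i\ne0$. Here $P_{V_t}$ projects onto $V_t$, and ties go to the smallest index. The algorithm is given neither $k$ nor $r$.

### Previous results

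Davies and Eldar's uniqueness condition [1, Theorem 2] is necessary and sufficient, so the remaining question is efficient recovery. Their recovery theorem [1, Theorem 6] shows that RA-ORMP succeeds when $r=k$ and every $k+1$ columns of $\Phi$ are independent. They left intermediate ranks for future work. The strongest later results known to me are of two kinds.

**Nonuniform guarantees.** Blanchard and Davies [2] showed that a fixed row-nondegenerate $X$, independent of a Gaussian $\Phi$, is recovered with high probability when $m\ge Ck(1+(\log n)/r)$. Related guarantees for a fixed signal or a fixed support appear in [3–5].

**Uniform guarantees.** Kim, Wang, Nguyen and Shim [6] show that RA-ORMP recovers all row-nondegenerate signals in $k$ steps if the restricted isometry constant satisfies
$$\delta_{k+1}<\frac{\sqrt r}{\sqrt{k+r/4}+\sqrt{r/4}}.$$
For Gaussian matrices this gives $m=O((k^2/r)\log(en/k))$. For single vectors, allowing $O(k)$ steps gives $m=O(k\log(en/k))$ [6–8]. Other algorithms attain $O(k\log(en/k))$ for all jointly sparse matrices [9], with no gain from the rank. A restricted isometry hypothesis with a fixed constant cannot give less, since it already forces $m\gtrsim k\log(n/k)$.

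### New results

**Theorem 1.** Let $1\le r\le k\le n$, and let $\Phi$ be Gaussian.

**(a)** If
$$m\ge C\Big(k+\frac kr\log\frac{en}{k}\Big),\tag{1}$$
then, with probability at least $1-e^{-cm}$, RA-ORMP recovers every $X\in\mathcal X(k,r)$ in at most $1001k$ steps.

**(b)** If $0<\eta\le1$ and $m\ge C\eta^{-1}(k+(k/r)\log(en))$, then, with probability at least $1-e^{-c\eta m}$, it recovers every $X\in\mathcal X(k,r)$ of rank $r$ in at most $(1+\eta)k$ steps.

**Theorem 2.** Let $1\le r\le k/2$, $n\ge Ck$ and $m\le c(k/r)\log(n/k)$. There is a fixed $X\in\mathcal X(k,r)$ of rank $r$ that RA-ORMP, run to completion with a Gaussian $\Phi$, recovers with probability at most $(k/n)^{ck}$.

The algorithm selects at most $m$ indices, so $m\ge k$ is also necessary. Thus (1) is the exact order of the number of Gaussian measurements that RA-ORMP needs when $r\le k/2$.

In Theorem 1 the signal may depend on $\Phi$ and may be arbitrarily ill-conditioned. The bound improves the uniform bound $k\log(en/k)$ by a factor of order $\min\{r,\log(en/k)\}$. In particular, **$O(k)$ measurements suffice uniformly once $r\ge\log(en/k)$**. It also replaces $\log n$ by $\log(en/k)$ in the nonuniform bound. Normalizing the columns of $\Phi$ changes neither the scores nor the signal class, so Theorem 1 covers the normalized ensemble of [1] too.

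The constants are not optimized, and at $r=k$ the bound $m=k+1$ of [1] remains better. Theorem 2 is a lower bound for this algorithm and ensemble only. For example, Vandermonde matrices admit algebraic decoding from $2k$ measurements.

**Outline.** Each greedy step has score at least of order $r/k$, until the full-rank argument of [1] takes over. We bound the *total* score of wrong selections, simultaneously for all signals and all selection orders. A union bound over all orders would be too expensive for part (a), so we rearrange the greedy order into one with few increasing runs. Allowing $O(k)$ wrong selections follows the single-vector work [7,8].

## 2. Three properties of Gaussian matrices

We use the following standard facts.

1. For a $p\times q$ standard Gaussian matrix with $p\ge q$, each of the bounds $\sigma_{\min}\ge\sqrt p-\sqrt q-x$ and $\sigma_{\max}\le\sqrt p+\sqrt q+x$ fails with probability at most $e^{-x^2/2}$ [10].
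2. A 1-Lipschitz function of a standard Gaussian vector exceeds its mean, or its median, by $x$ with probability at most $e^{-x^2/2}$ [11].
3. For standard Gaussian $\xi$, Dudley's inequality gives $\mathbb E\sup_{M\in\mathcal M}\langle\xi,M\rangle\le C\int_0^\infty\sqrt{\log J(\theta)}\,d\theta$, where $J(\theta)$ is the Euclidean packing number of $\mathcal M$ [11].
4. Let $A=QR$ be the QR factorization, with positive diagonal, of an $m\times N$ matrix of independent $N(0,1/m)$ entries, $m\ge N$. The entries of $R$ above the diagonal are independent $N(0,1/m)$. The unordered eigenvalues of $A^TA$ have density [12, §3.2]
$$\pi(\lambda)\propto\prod_j\lambda_j^{(m-N-1)/2}e^{-m\lambda_j/2}\prod_{i<j}|\lambda_i-\lambda_j|.$$
5. If $q\ge v$, then $q$ real polynomials of degree at most two in $v$ variables realize at most $(8eq/v)^v$ sign patterns in $\{\pm1\}^q$ (Warren [13]).

Put $N=\min(n,1001k)$. A *list* is a sequence $(i_1,\dots,i_N)$ of distinct column indices. For a list, write
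$$A=(\phi_{i_1},\dots,\phi_{i_N})=QR,\qquad \rho_t=(R_{tu})_{u>t}.$$
With $\lambda_j$ the eigenvalues of $A^TA$, define
$$f=\#\{j:\lambda_j<1/4\},\qquad \Delta=\sum_{\lambda_j<1/4}\log(1/\lambda_j).$$
Note that $f\le\Delta$.

For a matrix $Z$ with $N$ rows, $Z_{\ge t}$ and $Z_{>t}$ denote the indicated row submatrices. Let $\Pi_t(Z)$ project onto the column space of $Z_{>t}$.

**Proposition 3.** There is an absolute constant $C_1$ with the following property. Let $0<\varepsilon\le1/400$ and $m\ge C\varepsilon^{-1}(k+(k/r)\log(en/k))$. With probability at least $1-e^{-c\varepsilon m}$:

**(A)** Every $N$ columns of $\Phi$ are independent, and $\|\phi_i\|^2\le2$ for all $i$.

**(B)** Every list satisfies $\Delta\le\varepsilon r$.

**(C)** For every list that is a concatenation of at most $p$ increasing runs, every $s$, and every matrix $Z$ with $N$ rows,
$$\sum_{t\ge s}\|\Pi_t(Z)\rho_t\|^2\le\frac{C_1}{m}\Big(\sum_{t\ge s}\operatorname{rank}Z_{\ge t}+N\log p\Big)+\varepsilon r.$$

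*Proof.* By taking $C$ large, we may assume that $\varepsilon m/N$, $m/\log(en)$ and $\varepsilon mr/(N\log(en/N))$ all exceed any prescribed constant.

**(A)** Independence holds almost surely. By the chi-square tail bound, the norm bound fails with probability at most $ne^{-m/8}$.

**(B)** The quantities $f,\Delta$ depend only on the underlying set of the list. Fix this set.

Let $\mathcal K$ be the set of $m\times N$ matrices with $\sigma_{\min}\ge3/4$. By Fact 1, $\mathbb P(A\in\mathcal K)\ge1/2$. Testing on the $f$ right singular vectors of $A$ with singular value below $1/2$ shows that the Frobenius distance from $A$ to $\mathcal K$ is at least $\sqrt f/4$. By Fact 2,
$$\mathbb P(f>32x/m)\le e^{-x}.\tag{2}$$

Next we control how small these eigenvalues are. Define $\tau(\lambda)=\sqrt\lambda/2$ for $\lambda<1/4$, and $\tau(\lambda)=\lambda$ otherwise. This is an increasing bijection of $(0,\infty)$ with $\tau'\ge1/2$. With $\mu_j=\max\{0,\log(1/(4\lambda_j))\}$, we have
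$$\tau(\lambda_j)/\lambda_j=e^{\mu_j/2},\qquad \tau(\lambda_j)-\lambda_j\le\mu_j/8.$$
Applying $\tau$ changes at most $f(N-1)$ of the differences $|\lambda_i-\lambda_j|$, and each retains at least half its size. The Jacobian is at least $2^{-f}$. Hence, as $m\ge4(N+1)$,
$$\frac{\pi(\tau(\lambda))\prod_j\tau'(\lambda_j)}{\pi(\lambda)}\ge2^{-Nf}\exp\Big[\Big(\frac{m-N-1}{4}-\frac m{16}\Big)\sum_j\mu_j\Big]\ge2^{-Nf}\exp\Big[\frac m8\sum_j\mu_j\Big].$$
By change of variables, the left side has expectation one. Markov's inequality and $m\ge8N$ give $\sum_j\mu_j\le8x/m+f$, except with probability $e^{-x}$. Together with (2), this gives
$$\Delta=\sum_j\mu_j+f\log4\le100x/m$$
except with probability $2e^{-x}$. Take $x=\varepsilon mr/100$ and sum over the $\binom nN\le e^{x/2}$ sets.

**(C)** Fix the list, the integer $s$, and the rank profile $\delta_t=\operatorname{rank}Z_{\ge t}$ for $t\ge s$. Put $D=\sum_{t\ge s}\delta_t$. We may assume $D>0$.

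Let $\mathcal M$ be the set of arrays of Euclidean norm one of the form
$$M_{tu}=\langle a_t,z_u\rangle\quad(s\le t<u\le N),\qquad a_t,z_t\in\mathbb R^{\delta_t},$$
where shorter vectors are padded with zeros.

The row spaces of the matrices $Z_{\ge t}$ are nested. In a basis adapted to them, row $u$ of $Z$ is a vector $z_u\in\mathbb R^{\delta_u}$. Every vector in the column space of $Z_{>t}$ then has the form $(\langle a_t,z_u\rangle)_{u>t}$. So the array with rows $\Pi_t(Z)\rho_t$, if nonzero, belongs to $\mathcal M$ after normalization. Therefore, for every $Z$ with this profile,
$$\Big(\sum_{t\ge s}\|\Pi_t(Z)\rho_t\|^2\Big)^{1/2}\le\sup_{M\in\mathcal M}\sum_{s\le t<u}R_{tu}M_{tu}.\tag{3}$$

We bound the packing numbers of $\mathcal M$ by the random sampling argument that Dudley used for VC classes. Let $v=2D$, and take $J$ points of $\mathcal M$ at pairwise distances at least $\theta\in(0,2]$. A uniformly random hyperplane through the origin separates a given pair with probability at least $\theta/4$. By a union bound, some
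$$q=v+\lceil8\theta^{-1}\log J\rceil$$
hyperplanes give the $J$ points distinct strict sign patterns. Each linear functional of $M$ is a quadratic polynomial in the $v$ parameters. Writing $z=J^{1/v}$, Fact 5 gives
$$z\le8e(2+8\theta^{-1}\log z)\le C\theta^{-1}\sqrt z.$$
Thus $J\le(C/\theta)^{4D}$.

By Facts 2–4, the square of the right side of (3) is at most $(CD+4x)/m$, except with probability $e^{-x}$. Take $x=N\log p+\varepsilon mr/4$.

A list with at most $p$ increasing runs is determined by its underlying set and the run containing each element. There are thus at most $\binom nNp^N$ such lists. There are at most $2^N$ profiles, since consecutive ranks differ by zero or one. It suffices to consider $s,p\le N$. The total failure probability is at most
$$N^2\,2^N\binom nN e^{-\varepsilon mr/4}\le e^{-\varepsilon mr/8}.\qquad\blacksquare$$

## 3. Lower and upper bounds on scores

In Sections 3 and 4 we assume (A)–(C) and fix any $X\in\mathcal X(k,r)$. These sections are deterministic.

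Consider a list containing $\Omega$, not necessarily produced by the algorithm. Index the rows of $X$ by position in the list, so that $Y=AX$. Call position $t$ *correct* if $i_t\in\Omega$, and *wrong* otherwise. Define $T_t,P_t,V_t$ from the first $t-1$ entries as before. With $q_t$ the columns of $Q$, put
$$d_t=\dim V_t=\operatorname{rank}X_{\ge t},\qquad g_t=\|P_{V_t}q_t\|^2.$$
The equality of ranks follows from (A), and $g_t$ is the score of $i_t$. Every $y\in V_t$ has a unique representation $y=Aw$, and
$$w_{\ge t}=X_{\ge t}a\quad\text{for some }a.\tag{4}$$

Let $F$ be the $N\times f$ matrix with columns $\lambda_j^{-1/2}e_j$, where the $e_j$ are orthonormal eigenvectors of $A^TA$ with $\lambda_j<1/4$. Then $AF$ has orthonormal columns. Any $w$ decomposes as $w=v+F\beta$ with $F^Tv=0$, and
$$\|Aw\|^2\ge\tfrac14\|v\|^2+\|\beta\|^2.\tag{5}$$

**Lemma 4.** If $i_1,\dots,i_t$ were selected by RA-ORMP and $d_t\ge r$, then $g_t\ge d_t/(16k)$.

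*Proof.* The vectors $y=Aw\in V_t$ with $F^Tw=0$ form a subspace of dimension at least $d_t-f\ge d_t/2$. For a unit vector $y$ in this subspace, (5) gives $\|w\|\le2$. By (4), $y$ is a combination of the columns in $\Omega\cup T_t$. It is orthogonal to those in $T_t$. Hence
$$1=\langle A^Ty,w\rangle\le2\|\Phi_{\Omega\setminus T_t}^Ty\|.$$
Summing squares over an orthonormal basis of the subspace gives
$$\sum_{i\in\Omega\setminus T_t}\|P_{V_t}\phi_i\|^2\ge d_t/8.$$
There are at most $k$ terms, and $\|P_t\phi_i\|^2\le2$. So some score is at least $d_t/(16k)$. ∎

**Lemma 5.** For every list containing $\Omega$ with at most $p$ increasing runs, and every $s$,
$$\sum_{t\ge s,\ t\text{ wrong}}g_t\le\frac{12C_1}{m}\Big(\sum_{t\ge s}d_t+Nr+N\log p\Big)+39\varepsilon r.$$

*Proof.* Put $Z=[X\ \ F]$, and write $F_u$ for row $u$ of $F$.

Fix a wrong position $t$ with $g_t>0$. Choose a unit vector $y=Aw\in V_t$ with $\langle q_t,y\rangle=\sqrt{g_t}$, and decompose $w=v+F\beta$ as in (5). Then
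$$\sqrt{g_t}=(Rw)_t=\langle\rho_t,v_{>t}\rangle+R_{tt}v_t+(RF)_t\beta.\tag{6}$$
We bound the three terms by quantities that do not depend on $w$.

By (4), $v_{>t}=X_{>t}a-F_{>t}\beta$ lies in the column space of $Z_{>t}$. Since $\|v\|\le2$, the first term has square at most $4\|\Pi_t(Z)\rho_t\|^2$.

Since $\|\beta\|\le1$, the third term has square at most $\|(RF)_t\|^2$. These bounds sum over $t$ to at most $\|AF\|_F^2=f$.

For the second term, define
$$K_t=I+\tfrac14\sum_{u\ge t,\ u\text{ wrong}}F_u^TF_u.$$
At every wrong position $u\ge t$, (4) gives $w_u=0$, so $v_u=-F_u\beta$. By (5), $\beta^TK_t\beta\le1$. Cauchy–Schwarz and the matrix determinant lemma give
$$v_t^2=(F_t\beta)^2\le F_tK_t^{-1}F_t^T=4\Big(1-\frac{\det K_{t+1}}{\det K_t}\Big)\le4\log\frac{\det K_t}{\det K_{t+1}}.$$
As in the usual log-determinant potential argument, these bounds telescope. Their sum is at most
$$4\log\det(I+F^TF/4)=4\sum_{\lambda_j<1/4}\log\Big(1+\frac1{4\lambda_j}\Big)\le4\Delta.$$

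Now square (6), use $R_{tt}^2\le2$, and sum:
$$\sum_{t\ge s,\ t\text{ wrong}}g_t\le12\sum_{t\ge s}\|\Pi_t(Z)\rho_t\|^2+24\Delta+3f.$$
Apply (B) and (C), with $\operatorname{rank}Z_{\ge t}\le d_t+f\le d_t+r$. Property (C) holds for all $Z$, so it does not matter that $Z$ depends on $\Phi$. ∎

## 4. Proof of Theorem 1

### The final phase

Suppose that $|T_t\cup\Omega|<N$ or $N=n$, and that $d_t<r$. The rows of $X$ in $\Omega\setminus T_t$ have rank $d_t$. By the definition of $\mathcal X(k,r)$, there are exactly $d_t$ of them. Hence
$$V_t=\operatorname{span}\{P_t\phi_i:i\in\Omega\setminus T_t\}.$$
Each remaining index of $\Omega$ has score one. By (A), every other index has score less than one. This persists after each selection, so the algorithm selects exactly the rest of $\Omega$ and returns $X$. This is the argument of [1, Theorem 6].

If $n\le1001k$, then $N=n$ and (a) follows. To prove (a), it therefore suffices to assume $N=1001k<n$ and show that $d_t<r$ for some $t\le1000k$.

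### Part (a)

Take $\varepsilon=1/400$. Suppose for a contradiction that $d_t\ge r$ for all $t\le1000k$. Extend the first $1000k$ selections to a list containing $\Omega$. All intervals below are intervals of integers.

**Step 1: windows.** For $t\le1000k$, let $h_t\in\{1,2,4,\dots\}$ satisfy $1\le h_tg_t<2$. By Lemma 4,
$$h_t\le32k/d_t\le32k/r.\tag{7}$$
Call $I=[t,t+h_t)\subseteq[1,1000k]$ a *window* if $h_u\le h_t$ for all $u\in I$. Every window satisfies
$$\sum_{u\in I}g_u\ge1.\tag{8}$$

Start at $t=1$ and repeat the following while $t\le968k$. If $[t,t+h_t)$ is a window, record it and move to $t+h_t$. Otherwise move to a position $u$ in that interval with $h_u\ge2h_t$.

A maximal sequence of moves of the second kind, ending at $u$, has total length less than $h_u$, by a geometric series. Either it is followed by a recorded window of length $h_u$, or it ends the scan. The recorded windows are therefore disjoint and have total length at least $(968k-32k)/2=468k$.

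**Step 2: discarding windows.** Discard each window $I$ with more than $|I|/256$ correct positions. These have total length at most $256k$.

Also discard each window whose diagonal block satisfies $\sigma_{\min}(R_{II})<1/4$. Suppose there are $b_0$ of these. Since $(R^{-1})_{II}=R_{II}^{-1}$, each supports unit vectors $x_I,y_I$ with $y_I^TR^{-1}x_I>4$. The matrix $(y_I^TR^{-1}x_{I'})_{I,I'}$ is triangular, and each of the families $(x_I)$, $(y_I)$ is orthonormal. Its determinant is thus at least $4^{b_0}$, and at most the product of the $b_0$ largest singular values of $R^{-1}$. Hence
$$4^{b_0}\le2^{b_0}e^{\Delta/2},$$
so $b_0\le\Delta\le\varepsilon r$. By (7), these windows have total length at most $32\varepsilon k\le k$.

The surviving windows have total length at least $211k$.

**Step 3: accounting for decreasing ranks.** Write the surviving windows in order as $I_1,\dots,I_b$, with starting points $s_j$, and put $s_{b+1}=N+1$. The numbers
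$$\omega_j=|I_j|-(s_{j+1}-s_j)/10$$
have sum at least $211k-N/10\ge100k$.

Delete an initial segment of windows, possibly empty, for which the partial sum of the $\omega_j$ is smallest. Relabel the rest as $I_1,\dots,I_b$. Now every partial sum of the $\omega_j$ is nonnegative, and their total is still at least $100k$. In particular, (7) gives $b\ge r$.

Since $d_{s_j}$ is nonnegative and nonincreasing, summation by parts gives $\sum_j\omega_jd_{s_j}\ge0$. By (7) again,
$$\sum_{j=1}^b(s_{j+1}-s_j)d_{s_j}\le10\sum_{j=1}^b|I_j|d_{s_j}\le320kb.\tag{9}$$

**Step 4: rearranging the list.** Within each $I_j$, put the correct indices first in increasing order, followed by the wrong indices in increasing order. Sort each of the $b+1$ gaps before, between and after these windows. The new list has at most $3b+1$ increasing runs. Denote its quantities by primes.

The set of indices preceding each $s_j$ is unchanged. Thus $V'_{s_j}=V_{s_j}$, and (9) gives
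$$\sum_{t\ge s_1}d'_t\le320kb.\tag{10}$$

We claim that each window $I=I_j$ satisfies
$$\sum_{u\in I,\ u\text{ wrong in the new list}}g'_u\ge\tfrac14.\tag{11}$$

Let $s=s_j$, and let the columns of $U$ be an orthonormal basis of $V_s$. For a set $B$ of column indices in the window, let $E(B)$ be the squared Frobenius norm of the projection of $U$ onto $\operatorname{range}(P_s\Phi_B)$. For the whole window this equals
$$E=\sum_{u\in I}\|U^Tq_u\|^2=\sum_{u\in I}\|U^Tq'_u\|^2.$$

For $u\in I$ we have $V_u=\operatorname{range}(P_uU)$ and $\langle q_u,P_uUa\rangle=\langle q_u,Ua\rangle$. Also
$$(1-E)\|a\|^2\le\|P_uUa\|^2\le\|a\|^2.$$
Maximizing $\langle q_u,P_uUa\rangle^2/\|P_uUa\|^2$ over $a$ therefore gives
$$(1-E)g_u\le\|U^Tq_u\|^2\le g_u.\tag{12}$$
The same holds for the new list. Summing the left inequality and using (8) shows that $E\ge1/2$.

Now let $B$ be the set of correct indices in the window. By Step 2, $\sigma_{\min}(P_s\Phi_B)\ge\sigma_{\min}(R_{II})\ge1/4$ if $B$ is nonempty. Step $s$ of the original list was greedy, so $\|U^T\phi_i\|^2\le2g_s$ for all $i\in B$. Hence
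$$E(B)\le16\sum_{i\in B}\|U^T\phi_i\|^2\le16\cdot\frac{h_s}{256}\cdot2g_s\le\tfrac14.$$
In the new list $B$ comes first in the window. The terms $\|U^Tq'_u\|^2$ at its wrong positions therefore sum to $E-E(B)\ge1/4$. The right inequality in (12) proves (11).

**Step 5: contradiction.** Apply Lemma 5 to the new list with $s=s_1$. Using (10), (11), $r\le b$ and $\log(3b+1)\le2b$, we get
$$\frac b4\le\frac{12C_1}{m}(320kb+Nb+2Nb)+39\varepsilon b\le\Big(\frac{48C_1N}{m}+\frac{39}{400}\Big)b.$$
This is false once the constant in (1) ensures $m\ge480C_1N$. Part (a) follows.

### Part (b)

Take $\varepsilon=\eta/1000$. Properties (A)–(C) then also hold with $1/400$ in place of $\varepsilon$, so by the proof of (a) the algorithm recovers $X$ within $N$ steps. Extend its selections to a list.

A wrong selection can occur only before the final phase. By Lemma 4, it has score at least $r/(16k)$. On the other hand, $d_t\le r$ for all $t$, so Lemma 5 with $s=1$ and $p=N$ bounds the sum of the wrong scores by
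$$\frac{12C_1}{m}(2Nr+N\log N)+39\varepsilon r\le51\varepsilon r,$$
by the hypothesis on $m$. There are thus at most $816\varepsilon k\le\eta k$ wrong selections. ∎

## 5. Proof of Theorem 2

**The signal.** We first find absolute constants $\alpha,\gamma\in(0,1)$ with the following property. For all $1\le r\le k/2$, there is a $k\times r$ matrix $X$ with orthonormal columns, with every $r$ rows independent, and with
$$I-X_B^TX_B\succeq\gamma I\quad\text{for every set $B$ of }a=\lceil\alpha k\rceil\text{ rows}.\tag{13}$$

Choose $\alpha_0>0$ small and $k_0$ large so that, for $k\ge k_0$ and $a\le\lceil\alpha_0k\rceil$, we have $a\le k/10$ and $\binom ka\le e^{k/200}$. Put $\alpha=\min(\alpha_0,1/k_0)$.

For $k\ge k_0$, let $\Gamma$ be a $k\times r$ standard Gaussian matrix. By Fact 1, a given set of $k-a$ rows has $\sigma_{\min}<\sqrt k/10$ with probability at most $e^{-k/100}$. As $k_0$ is large, with positive probability this happens for no such set, and also $\|\Gamma\|\le3\sqrt k$. Then $X=\Gamma(\Gamma^T\Gamma)^{-1/2}$ satisfies (13) with $\gamma=1/900$. Almost surely, every $r$ of its rows are independent.

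For $k<k_0$ we have $a=1$ and $k-1\ge r$. Any row-nondegenerate $X$ with orthonormal columns then satisfies (13) for some $\gamma>0$. There are finitely many such pairs $(k,r)$, so one $\gamma$ works for all.

Pad $X$ with zero rows. We may assume that ties are broken by a uniformly random priority order. Indeed, this is equivalent to randomly permuting the rows of $X$, and some fixed permutation has success probability at most the average.

**A change of measure.** For $B\subset\Omega$ with $|B|=a$, run the algorithm on the same $Y$, using only the columns in $B\cup\Omega^c$. Let $\mathcal E_B$ be the event that this run selects all of $B$.

If the original run recovers $X$, it selects all of $\Omega$. Let $B$ consist of the first $a$ elements of $\Omega$ that it selects. Deleting columns that have not yet been selected does not change the run up to that time, so $\mathcal E_B$ occurs. Thus
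$$\mathbb P(\text{recovery})\le\sum_B\mathbb P(\mathcal E_B).$$

Fix $B$. Let $\mathbb Q$ be the law under which $Y$, $\Phi_B$ and $\Phi_{\Omega^c}$ are independent, with their original marginals. Under $\mathbb Q$, the $n-k+a$ available columns are exchangeable given $Y$, and at most $m$ of them are selected. Hence
$$\mathbb Q(\mathcal E_B)\le\binom ma\Big/\binom{n-k+a}{a}\le\Big(\frac m{n-k}\Big)^a.$$

Under the true law, $\Phi_{\Omega^c}$ is still independent of $(Y,\Phi_B)$. The $m$ rows of $(Y,\Phi_B)$ are independent Gaussian vectors whose canonical correlations are the singular values of $X_B$. For a standard Gaussian pair with correlation $\sigma$, the likelihood ratio against an independent pair has second moment $(1-\sigma^2)^{-1}$, by direct integration. So (13) gives
$$\mathbb E_{\mathbb Q}\Big(\frac{d\mathbb P}{d\mathbb Q}\Big)^2=\det(I-X_B^TX_B)^{-m}\le\gamma^{-rm}.$$
By Cauchy–Schwarz,
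$$\mathbb P(\text{recovery})\le2^k\gamma^{-rm/2}\Big(\frac m{n-k}\Big)^{a/2}.$$

Put $\nu=n/k$. The hypothesis gives $rm\le ck\log\nu$. For $c\le1$ it also gives $m/(n-k)\le(\log\nu)/(\nu-1)\le\nu^{-1/2}$. The last display is therefore at most
$$2^k\nu^{(c/2)k\log(1/\gamma)-\alpha k/4}\le\nu^{-\alpha k/8},$$
when $c$ is small enough and $\nu$ is large enough. ∎

**Remark (rank alone is not enough).** In Theorem 1, independence of every $r$ rows cannot be weakened to $\operatorname{rank}X=r$. Let $r<k<m$, and take $X=\operatorname{diag}(x,I_{r-1})$, where $x\in\mathbb R^{n-r+1}$ has $k-r+1$ nonzero entries. The algorithm first selects the $r-1$ columns of the identity block, which almost surely are the only ones with score one. It then faces a single-vector Gaussian problem for $x$ in dimension $m-r+1$. For $n\ge Ck$ and suitable $x$, the rank-one case of Theorem 2 shows that this requires order $(k-r)\log(n/k)$ measurements.
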